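\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand\TT{{\cal T}}
\newcommand\FF{{\cal F}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\DeclareMathOperator\sI{I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the prophet inequality for i.i.d. random variables with Poisson arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let i.i.d. nonnegative random variables with finite mean be observed at the arrival times of an independent Poisson process with unit rate. Write $M(t)$ for the expected maximum of the observations up to time $t$, and $V(t)$ for the optimal stopping value. Allaart proved that $M(t)\leq(1+\alpha_0)V(t)$, where $\alpha_0\doteq 0.34149$ solves $\int_0^1(\alpha_0+y-y\ln y)^{-1}\,dy=1$, and that the bound is asymptotically sharp as $t\to\infty$. His proof rests on the discrete-time theory of Hill and Kertz. Here the inequality is proved from first principles, by differentiating one quotient. The same calculation gives, for every fixed $t$, the best possible bound on $M(t)/V(t)$ and, for $[0,1]$-valued observations, on $M(t)-V(t)$.
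\end{abstract}

\section{Introduction}

A seller receives i.i.d. nonnegative offers $X_1,X_2,\dots$ at the arrival times $S_1<S_2<\cdots$ of a Poisson process independent of the offers. She may accept one offer, at the moment it is made, and gets nothing after a deadline $t>0$. The most she can expect to earn is
\begin{equation*}
V(t):=\sup_{\tau\in\TT}\sE[X_\tau\sI(S_\tau\leq t)],
\end{equation*}
where $\TT$ consists of the finite stopping times of the filtration $\FF_k:=\sigma(X_i,S_i:i\leq k)$, $k\geq1$. A prophet, who knows all the offers beforehand, expects to earn
\begin{equation*}
M(t):=\sE\Big[\max_{k\geq 1}X_k\sI(S_k\leq t)\Big].
\end{equation*}
The main theorem of Allaart (2007, Theorem 3.2) states that $M(t)\leq(1+\alpha_0)V(t)$ for all $t>0$, where $\alpha_0\doteq 0.34149$ is the unique positive solution of
\begin{equation}
\int_0^1\frac{dy}{\alpha_0+y-y\ln y}=1.
\label{eq:alpha0}
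\end{equation}
He also shows that this constant is asymptotically sharp as $t\to\infty$. The aim of this note is to give a simpler proof.

Two routes to the constant are known. The first passes through discrete time. Hill and Kertz (1982) found the best constant $a_n$ for $n$ i.i.d. observations by means of a nonlinear recursion, and Kertz (1986) proved that $a_n\to1+\alpha_0$. Allaart cuts $[0,t]$ into $n$ pieces, compares the seller with a player who can see one piece ahead, and applies both results. Li (2026, Proposition 2.1) gives a short derivation of the Hill--Kertz theorem, but the recursion must still be passed to the limit.

The second route constructs a stopping rule whose thresholds are quantiles of the offer distribution, chosen by solving a boundary value problem. It is due to Correa et al.\ (2021). Continuous-time versions were given by Singla (2018), Kleinberg and Kleinberg (2018), Liu et al.\ (2021) and Peng and Tang (2022). The simplest we know is that of Liu et al.\ (2021, Section 3), which adapts readily to Poisson arrivals. One smooths the distribution, rewrites the prophet's value by two integrations by parts, computes the value of a general time-dependent threshold rule, and constructs a solution of the integro-differential equation that makes the two integrands proportional.

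The proof below uses no discretization, quantiles or smoothing, and there is no auxiliary recursion or boundary value problem to solve. Its only inputs are the elementary formulas for $M(t)$ and $V(t)$, the second of which is due to Karlin (1962). Comparing them amounts to showing that a certain quotient of two integrals reaches the value $1$. The quotient rule gives a differential inequality for this quotient, and separating variables produces the integral \eqref{eq:alpha0}.

Some ingredients are borrowed. Splitting the prophet's integral at a stopping value, bounding its tail linearly and using tangent lines on the remainder all occur in Li's discrete-time proof, and convex duality is already the method of Kertz (1986). What appears to be new is the use of the quotient, which takes the place of the recursively chosen tangent points and of the quantile schedule.

Section \ref{notation} derives the two formulas, and Section \ref{long-range} proves the inequality. Section \ref{fixed} refines the calculation for a fixed deadline and recovers Allaart's short-range ratio bound. Section \ref{sharp} shows that the refined bounds are best possible for every $t$, and that $1+\alpha_0$ is asymptotically sharp. The arrival rate is taken to be $1$; a rate $\lambda$ only replaces $t$ by $\lambda t$.

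\section{Notation and Karlin's equation} \label{notation}

Let $X$ have the law of the offers. We assume $0<\sE X<\infty$, since $M(t)=V(t)=0$ when $\sE X=0$. Write $N(t)$ for the number of arrivals in $[0,t]$, and $x\vee y$ for $\max\{x,y\}$. Fix $t>0$, and for $x\geq 0$ put
\begin{equation*}
q(x):=t\sP(X>x),\qquad B(x):=\int_x^\infty q(u)\,du=t\sE(X-x)^+.
\end{equation*}
The number of offers above $x$ made by time $t$ is Poisson with mean $q(x)$, so
\begin{equation}
M(t)=\int_0^\infty\big(1-e^{-q(x)}\big)\,dx.
\label{eq:M}
\end{equation}
The formula for $V(t)$ is the integrated form of Karlin's equation $V'=\sE(X-V)^+$. The standard verification is included for completeness.

\begin{lemma}[Karlin, 1962] \label{lem:karlin}
The function $B$ is positive on $[0,V(t)]$, and
\begin{equation*}
\int_0^{V(t)}\frac{dx}{B(x)}=1.
\end{equation*}
\end{lemma}

\noindent{\em Proof.} The function $\phi(x):=\sE(X-x)^+$ is Lipschitz, so $v'=\phi(v)$, $v(0)=0$ has a unique solution on $[0,\infty)$. By uniqueness, $v$ never reaches a zero of $\phi$. The substitution $x=v(s)$ then gives $\int_0^{v(t)}dx/\phi(x)=t$, and it remains to show that $V(t)=v(t)$.

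Since $v'+v=\sE(X\vee v)$, we have
\begin{equation*}
v(s)=\int_0^s e^{-u}\sE[X\vee v(s-u)]\,du,\qquad s\geq0.
\end{equation*}
Set $v(s):=0$ for $s<0$, $Z_k:=X_k\sI(S_k\leq t)$, and $Y_k:=Z_k\vee v(t-S_k)$. The last display says that $\sE Y_1=v(t)$ and $\sE[Y_{k+1}\mid\FF_k]=v(t-S_k)\leq Y_k$. Thus $(Y_k)$ is a supermartingale, dominated by the integrable variable $v(t)+X_1+\dots+X_{N(t)}$, and $\sE Z_\tau\leq\sE Y_\tau\leq v(t)$ for all $\tau\in\TT$. If $\tau$ is the first $k$ with $Z_k\geq v(t-S_k)$, then $\tau\leq N(t)+1$, $Z_\tau=Y_\tau$, and $(Y_k)$ stopped at $\tau$ is a martingale. For this rule, $\sE Z_\tau=v(t)$. $\Box$

\section{The long-range prophet inequality} \label{long-range}

Let $g(y):=y-y\ln y$ for $0<y\leq1$, and $g(0):=0$. Then
\begin{equation}
e^{-r}+ry\geq g(y)\qquad\mbox{for all real $r$ and $0\leq y\leq 1$},
\label{eq:tangent}
\end{equation}
because for $y>0$ the left side is smallest at $r=-\ln y$.

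\begin{theorem} \label{thm:main}
For every $t>0$,
\begin{equation*}
M(t)<(1+\alpha_0)V(t).
\end{equation*}
\end{theorem}

\noindent{\em Proof.} Write $\alpha=\alpha_0$ and $V=V(t)$, and for $0\leq x\leq V$ define
\begin{equation*}
A(x):=\int_0^x\big(\alpha+e^{-q(u)}\big)\,du,\qquad \rho(x):=\frac{A(x)}{B(x)}.
\end{equation*}
By \eqref{eq:M},
\begin{equation}
M(t)-(1+\alpha)V=\int_V^\infty\big(1-e^{-q(x)}\big)\,dx-A(V).
\label{eq:split}
\end{equation}
The integral is less than $B(V)$, since $1-e^{-q}<q$ for $q>0$ and $B(V)>0$. So it suffices to show that $\rho(V)\geq1$.

The function $\rho$ is Lipschitz and increasing, $\rho(0)=0$, and by the quotient rule,
\begin{equation}
\rho'=\frac{\alpha+e^{-q}+q\rho}{B}\qquad\mbox{almost everywhere}.
\label{eq:quotient}
\end{equation}
If $\rho(V)<1$, then \eqref{eq:tangent} gives $\rho'\geq(\alpha+g(\rho))/B$ almost everywhere on $[0,V]$. Hence, by Lemma \ref{lem:karlin} and \eqref{eq:alpha0},
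\begin{equation*}
1=\int_0^V\frac{dx}{B(x)}\leq\int_0^V\frac{\rho'(x)\,dx}{\alpha+g(\rho(x))}
=\int_0^{\rho(V)}\frac{dy}{\alpha+g(y)}<1,
\end{equation*}
a contradiction. $\Box$

\section{Prophet inequalities for a fixed deadline} \label{fixed}

The proof above did not use the fact that $q\leq t$. To take advantage of it, replace $g$ by
\begin{equation*}
g_t(y):=\min_{0\leq r\leq t}\,(e^{-r}+ry)=
\begin{cases}
e^{-t}+ty, & 0\leq y\leq e^{-t},\\
y-y\ln y, & e^{-t}\leq y\leq 1.
\end{cases}
\end{equation*}
The minimum is attained at $r(y):=\min\{t,-\ln y\}$, where $r(0):=t$. The function $g_t$ is concave, has derivative $r(y)$, and increases strictly from $e^{-t}$ to $1$. For $\alpha\geq0$ and $0\leq\eta\leq1$, let
\begin{equation*}
J(\alpha,\eta):=\int_0^\eta\frac{dy}{\alpha+g_t(y)}.
\end{equation*}
This is continuous, strictly increasing in $\eta$, and (for $\eta>0$) strictly decreasing in $\alpha$. Also, $J(1,1)<1<J(0,1)$. It follows that

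{\em (i)} there is a unique $\alpha(t)\in(0,1)$ with $J(\alpha(t),1)=1$; and

{\em (ii)} there is a unique $\eta(t)\in(0,1)$ with $J\big(1-g_t(\eta(t)),\eta(t)\big)=1$.

\noindent Put $\delta(t):=1-g_t(\eta(t))$.

\begin{theorem} \label{thm:fixed}
Let $t>0$.

(a) $M(t)<(1+\alpha(t))V(t)$.

(b) If $X$ takes values in $[0,1]$, then $M(t)-V(t)\leq\delta(t)$.
\end{theorem}

\noindent{\em Proof.} Take any $\alpha>0$ and $0<\eta\leq1$ with $J(\alpha,\eta)=1$, and define $V$, $A$ and $\rho$ as before, using this $\alpha$. Equations \eqref{eq:split} and \eqref{eq:quotient} remain valid. If $\rho(V)<\eta$, then $\rho'\geq(\alpha+g_t(\rho))/B$ almost everywhere, and integration gives the contradiction $1\leq J(\alpha,\rho(V))<1$. So $A(V)\geq\eta B(V)$, and by \eqref{eq:split},
\begin{equation}
M(t)-(1+\alpha)V\leq\int_V^\infty\big(1-e^{-q(x)}-\eta q(x)\big)\,dx.
\label{eq:general}
\end{equation}
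For (a), take $\alpha=\alpha(t)$ and $\eta=1$; the integral is then negative. For (b), take $\alpha=\delta(t)$ and $\eta=\eta(t)$. The integrand is at most $1-g_t(\eta)=\delta(t)$, and it vanishes for $x\geq1$. Since $V\leq1$, we get $M(t)\leq(1+\delta(t))V+\delta(t)(1-V)=V+\delta(t)$. $\Box$

\begin{corollary}[Allaart, 2007, Corollary 4.3] \label{cor:short}
For every $t>0$,
\begin{equation*}
\frac{M(t)}{V(t)}<2-\frac{1-e^{-t}}{t}.
\end{equation*}
\end{corollary}

\noindent{\em Proof.} Let $m:=1-e^{-t}$ and $a:=1-m/t>0$. By concavity, $g_t(y)\geq\ell(y):=e^{-t}+my$, and $\int_0^1dy/\ell(y)=t/m$. Jensen's inequality for the concave function $z\mapsto1/(a+1/z)$, $z>0$, gives
\begin{equation*}
J(a,1)\leq\int_0^1\frac{dy}{a+\ell(y)}\leq\frac{1}{a+m/t}=1.
\end{equation*}
Hence $\alpha(t)\leq a$, and Theorem \ref{thm:fixed}(a) applies. $\Box$

\section{Sharpness of the bounds} \label{sharp}

Extremal distributions are found by requiring equality in \eqref{eq:general}. The construction is a fixed-deadline version of the one in Liu et al.\ (2021, Section 3). Kehne and Kesselheim (2025) use a related distribution to show that the optimal ratio for Poisson arrivals approaches its limit exponentially fast. We have not found the exact constants $\alpha(t)$ and $\delta(t)$ in the literature.

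\begin{theorem} \label{thm:sharp}
For every $t>0$, the supremum of $M(t)/V(t)$ over all distributions of $X$ is $1+\alpha(t)$, and the bound in Theorem \ref{thm:fixed}(b) is attained. Moreover,
\begin{equation}
\alpha_0-e^{-t}\leq\alpha(t)\leq\alpha_0.
\label{eq:rate}
\end{equation}
In particular, Theorem \ref{thm:main} is asymptotically sharp as $t\to\infty$.
\end{theorem}

\noindent{\em Proof.} Take $\alpha>0$ and $0<\eta<1$ with $J(\alpha,\eta)=1$. Put $H:=\alpha+g_t$, so that $H'=r$ and $H(y)-yH'(y)=\alpha+e^{-r(y)}$. Define
\begin{equation*}
c(y):=\int_0^y\frac{du}{H(u)^2},\qquad b:=c(\eta)+\frac{1}{r(\eta)H(\eta)}.
\end{equation*}
Since $r$ is continuous and nonincreasing with values in $[0,t]$, there is a $[0,b]$-valued random variable $X$ for which
\begin{equation*}
q(c(y))=r(y)\quad(0\leq y\leq\eta),\qquad q(x)=r(\eta)\quad(c(\eta)\leq x<b).
\end{equation*}
For this $X$ and $0\leq y\leq\eta$,
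\begin{equation*}
B(c(y))=\int_y^\eta\frac{H'(u)}{H(u)^2}\,du+\frac{1}{H(\eta)}=\frac{1}{H(y)}.
\end{equation*}
Thus $\int_0^{c(\eta)}dx/B(x)=J(\alpha,\eta)=1$, and Lemma \ref{lem:karlin} gives $V:=V(t)=c(\eta)$. Next,
\begin{equation*}
A(V)=\int_0^\eta\frac{H(y)-yH'(y)}{H(y)^2}\,dy=\frac{\eta}{H(\eta)}=\eta B(V).
\end{equation*}
So \eqref{eq:general} holds with equality, and it reads
\begin{equation}
M(t)=(1+\alpha)V+(1-g_t(\eta))(b-V).
\label{eq:extremal}
\end{equation}

If $0<\alpha<\alpha(t)$, then $J(\alpha,1)>1$, so a suitable $\eta<1$ exists, and \eqref{eq:extremal} gives $M(t)>(1+\alpha)V$. With Theorem \ref{thm:fixed}(a), this identifies the supremum. If $\alpha=\delta(t)$ and $\eta=\eta(t)$, then \eqref{eq:extremal} becomes $M(t)-V=\delta(t)b$, so $X/b$ attains the bound in Theorem \ref{thm:fixed}(b).

Finally, $g_t\geq g$ by \eqref{eq:tangent}. The two functions agree on $[e^{-t},1]$, while $g_t(y)-g(y)=e^{-t}+y(t+\ln y-1)\leq e^{-t}$ for $0\leq y\leq e^{-t}$. Hence
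\begin{equation*}
\int_0^1\frac{dy}{\alpha(t)+e^{-t}+g(y)}\leq J(\alpha(t),1)=1\leq\int_0^1\frac{dy}{\alpha(t)+g(y)},
\end{equation*}
and comparison with \eqref{eq:alpha0} yields \eqref{eq:rate}. $\Box$

\begin{remark}
{\rm
As $t\downarrow0$, we have $g_t(y)=1-t+ty+O(t^2)$ uniformly in $y$, and $\alpha(t)=O(t)$ by the proof of Corollary \ref{cor:short}. Expanding $J(\alpha(t),1)=1$ gives $\alpha(t)=t/2+O(t^2)$. The bound of Corollary \ref{cor:short} is therefore within $O(t^2)$ of the best one, as Allaart showed by examples. Likewise, since $\delta(t)$ is attained, Theorem \ref{thm:fixed}(b) is at least as strong as each of his bounds on $M(t)-V(t)$ for general $[0,1]$-valued offers. His results on single-threshold rules and on other renewal processes are not reproved here.
}
\end{remark}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

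\item Allaart, P. C. (2007). Prophet inequalities for i.i.d. random variables with random arrival times. {\em Sequential Anal.} {\bf 26}, 403--413. Statement numbers refer to arXiv:math/0611664.

\item Correa, J., Foncea, P., Hoeksma, R., Oosterwijk, T. and Vredeveld, T. (2021). Posted price mechanisms and optimal threshold strategies for random arrivals. {\em Math. Oper. Res.} {\bf 46}, 1452--1478. Conference version in {\em Proc. EC 2017}.

\item Hill, T. P. and Kertz, R. P. (1982). Comparisons of stop rule and supremum expectations of i.i.d. random variables. {\em Ann. Probab.} {\bf 10}, 336--345.

\item Karlin, S. (1962). Stochastic models and optimal policy for selling an asset. In {\em Studies in Applied Probability and Management Science}, Stanford University Press, 148--158.

\item Kehne, G. and Kesselheim, T. (2025). Prophet and secretary at the same time. arXiv:2511.09531.

\item Kertz, R. P. (1986). Stop rule and supremum expectations of i.i.d. random variables: a complete comparison by conjugate duality. {\em J. Multivariate Anal.} {\bf 19}, 88--112.

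\item Kleinberg, J. and Kleinberg, R. (2018). Delegated search approximates efficient search. {\em Proc. EC 2018}; arXiv:1806.06933.

\item Li, D. (2026). Sharp $1/n$ convergence rates in prophet inequalities. arXiv:2612.28096.

\item Liu, A., Paes Leme, R., P\'al, M., Schneider, J. and Sivan, B. (2021). Variable decomposition for prophet inequalities and optimal ordering. {\em Proc. EC 2021}; arXiv:2004.10163.

\item Peng, B. and Tang, Z. G. (2022). Order selection prophet inequality: from threshold optimization to arrival time design. {\em Proc. FOCS 2022}; arXiv:2204.01425.

\item Singla, S. (2018). {\em Combinatorial Optimization Under Uncertainty: Probing and Stopping-Time Algorithms}. Ph.D. thesis, Carnegie Mellon University.

\end{list}

\end{document}
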